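# Heat capacity of periodically driven systems near absolute zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low-temperature behavior of the heat capacity that AC-calorimetry assigns to periodically driven Markov systems. For any number of levels without kinetic traps, it is decided by the way energy gaps close during a period. An open gap gives exponential decay, at a rate equal to the smallest gap reached. Level crossings give a linear law for heat-bath rates, but a residual heat capacity for Metropolis rates. A gap that just touches zero gives a divergence as $T^{-1/2}$. Kinetic barriers never spoil the Nernst postulate for two gapped levels, while for three levels they can do so at arbitrarily weak driving. For the driven Curie–Weiss magnet we obtain the zero-temperature specific heat of the paramagnetic phase in closed form. It is strictly negative, which disproves a recent prediction that it vanishes.

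*Keywords: nonequilibrium calorimetry, periodic driving, Third Law*

## I. Introduction

A driven system keeps heating its environment, so its heat capacity has to be read from the excess heat that accompanies a slow change of temperature [1,2]. Such measurements have been made on ferroelectrics in an oscillating field [3]. A basic question is whether this heat capacity vanishes at absolute zero, as it does for an equilibrium system with a gapped ground state. For time-independent driving, an extended Nernst theorem holds when one state dominates at low temperature and relaxation is not too slow [4,5].

Less is known for periodic driving. Rufeil Fiori and Maes [6] defined the heat capacity in that setting and computed it for two-level systems (2LS). They observed exponential decay at low temperature, with a fitted rate of 2/5 of the equilibrium one for their harmonic protocol. The driven Curie–Weiss magnet was studied numerically in [7], and then in more detail by Xu, Khodabandehlou and Maes [8]. The latter argue that the specific heat vanishes at zero temperature when the effective field stays away from zero. For the paramagnetic phase, where that field changes sign, they expect it to vanish algebraically.

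Here we derive the low-temperature laws, for an arbitrary finite number of levels and for the macroscopic magnet. The Nernst postulate turns out to depend on the rates at the moments when levels cross. It can fail while all relaxation times stay bounded, and it fails in the paramagnetic phase of [8].

Section II turns the operational definition into an exact formula. Section III solves the harmonic and stroboscopic models of [6]; the fitted 2/5 is replaced by the exact value 1/2. Section IV contains the main result for multilevel systems, Section V adds a kinetic barrier, and Section VI treats the magnet. We put $k_B=1$ and $\beta=1/T$. The sign $\simeq$ means that the ratio tends to one as $T\downarrow0$, and $K,c$ denote positive constants independent of $T$.

## II. AC-calorimetry

The states $x$ are the vertices of a finite connected graph $S$. Their energies $E_t(x)$ have period $\tau=2\pi/\omega$, and a bar denotes the average over a period. The rates $k_t(x,y)$ are periodic, positive on edges, piecewise continuous in $t$ and continuously differentiable in $T$, uniformly in $t$. They obey instantaneous detailed balance.

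Let $L_t$ be the generator and $P_{s,t}$ the transition matrix. Distributions are row vectors, and $\rho_t$ is the periodic solution of $\dot\rho=\rho L$. The dissipated power is $\mathcal P=-\dot\rho_tE_t$.

Following [6], replace $\beta$ by $\beta(1+\varepsilon\sin\omega_Bt)$ and let $\mathcal P^1$ be the coefficient of $\varepsilon$ in the power, after transients. The heat capacity is
$$
C=\lim_{\omega_B\to0}\frac{\beta}{\pi}\int_0^{2\pi/\omega_B}\mathcal P^1(t)\cos(\omega_Bt)\,dt. \tag{1}
$$

We use the periodic version of the quasipotential of [1,4] (see also [9]), together with its time integral:
$$
V_t=\int_t^\infty P_{t,s}\,(\rho_sL_sE_s-L_sE_s)\,ds,\qquad U_t=\int_t^\infty P_{t,s}V_s\,ds. \tag{2}
$$
Both integrals converge by exponential mixing. They satisfy
$$
(\partial_t+L)V=LE-\rho LE,\qquad(\partial_t+L)U=-V,\qquad \rho V=\rho U=0 .
$$

**Result 1.** *The limit (1) exists, and*
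$$
C=\overline{(\partial_T\rho)\,V}=\overline{\rho\,(\partial_TL)\,U}. \tag{3}
$$

*Proof.* We expand in the two time scales, as done for the magnet in [8]. The first-order change of the distribution is $-T\,\mathrm{Im}(e^{i\omega_Bt}R_t)$, where
$$
R_t=\int_{-\infty}^te^{-i\omega_B(t-s)}\rho_s(\partial_TL_s)P_{s,t}\,ds .
$$
The integrand decays exponentially because $\rho\,\partial_TL$ has zero total mass. Hence $R=\chi+i\omega_B\eta+O(\omega_B^2)$, where $\chi=\partial_T\rho$ and $\eta$ are the periodic zero-mass solutions of
$$
\dot\chi=\chi L+\rho\,\partial_TL,\qquad\dot\eta=\eta L-\chi. \tag{4}
$$
It follows that
$$
\beta\mathcal P^1=\dot\chi E\,\sin\omega_Bt+\omega_B(\dot\eta+\chi)E\,\cos\omega_Bt+O(\omega_B^2).
$$

Insert this in (1). The mean of $\dot\chi E$ contributes zero. Its oscillating part contributes $O(\omega_B)$ after two integrations by parts; the first has no boundary terms, since $\sin2\omega_Bt$ vanishes at both ends. The second term gives its period average up to $O(\omega_B)$. Thus
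$$
C=\overline{(\dot\eta+\chi)E}=\overline{\eta LE}. \tag{5}
$$
Finally,
$$
\frac{d}{dt}(\eta V)=\eta LE-\chi V,\qquad \frac{d}{dt}(\chi U)=\rho(\partial_TL)U-\chi V,
$$
and both derivatives average to zero. ∎

## III. Time-dependent two-level systems

### A. Setup

Let $D_t=E_t(e)-E_t(g)$ be the gap, $\gamma_t=k_t(g,e)+k_t(e,g)$, and $f_t=(1+e^{\beta D_t})^{-1}$. The Master equation is $\dot\rho(e)=\gamma\,[f-\rho(e)]$. The differences $v=V(e)-V(g)$ and $u=U(e)-U(g)$ solve
$$
\dot v=\gamma(v-D),\qquad\dot u=\gamma u-v. \tag{6}
$$

**Result 2.** *If $0<D_{\min}\le D_t\le D_{\max}$ and $|\partial_\beta\ln\gamma_t|\le M$, then at every temperature and for every driving frequency,*
$$
|C|\le D_{\max}(D_{\max}+M)\,\beta^2e^{-\beta D_{\min}}. \tag{7}
$$

*Proof.* By (6), $v_t$ is a weighted average of future gaps, so $|v|\le D_{\max}$. Likewise $\rho_t(e)$ is a weighted average of past values of $f$, so $|f-\rho(e)|\le e^{-\beta D_{\min}}$. Differentiating the Master equation shows that $\chi_t(e)$ is a weighted average of past values of
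$$
\partial_Tf+[f-\rho(e)]\,\partial_T\ln\gamma .
$$
This is at most $(D_{\max}+M)\beta^2e^{-\beta D_{\min}}$ in absolute value. Now use $C=\overline{\chi(e)v}$. ∎

In particular, the 2LS with barrier $\Delta$ of [6] obeys the Nernst postulate for every $\Delta$; there one can take $M=\Delta+D_{\max}$.

The other two models of [6] have heat-bath rates, for which $\gamma=1$. Then (3) and (6) give, for a gap of either sign,
$$
C=\overline{u_t\,\partial_Tf_t},\qquad u_t=\int_0^\infty se^{-s}D_{t+s}\,ds,\qquad\partial_Tf_t=\frac{\beta^2D_t}{4\cosh^2(\beta D_t/2)}. \tag{8}
$$

### B. Harmonically varying energy

Take $D_t=A(1+\frac h2\cos\omega t)$ with $A,h>0$. The part of $u_t$ that is even in time equals $(1-\zeta)A+\zeta D_t$, with
$$
\zeta=\frac{1-\omega^2}{(1+\omega^2)^2}<1 .
$$
The odd part drops out of (8). Therefore
$$
C=\int_{|D-A|<Ah/2}\frac{(1-\zeta)A+\zeta D}{\pi\sqrt{(Ah/2)^2-(D-A)^2}}\;\frac{\beta^2D}{4\cosh^2(\beta D/2)}\,dD. \tag{9}
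$$
There are three regimes.

For $h<2$, Laplace's method at the lower endpoint gives
$$
C\simeq\frac{A^2(1-h/2)(1-\zeta h/2)}{\sqrt{\pi Ah}}\;\beta^{3/2}e^{-\beta A(1-h/2)}. \tag{10}
$$
At $h=1$ the decay rate is exactly half the equilibrium one, for every frequency. The logarithmic slope of the right-hand side is then $-A/2+3/(2\beta)$. That equals $-2A/5$ at $\beta A=15$, which may account for the fit in [6].

For $h=2$ the gap touches zero. Substituting $D=Tz^2$ gives
$$
C\simeq\frac{1-\zeta}{2\pi}\sqrt{\frac{A}{2T}}\int_{-\infty}^\infty\frac{dz}{1+e^{z^2}}\;\longrightarrow\;+\infty. \tag{11}
$$

For $h>2$ the levels cross. Expand the first factor of (9) around $D=0$ and use $\int D\,\partial_Tf\,dD=\pi^2T/3$, as in the Sommerfeld expansion for metals [10]:
$$
C=\frac{\pi T}{3A}\,\frac{\zeta h^2/4-1}{(h^2/4-1)^{3/2}}+o(T). \tag{12}
$$
The coefficient can have either sign.

### C. Stroboscopic variation

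Let $D_t=A$ during a time $a$ and $D_t=0$ during a time $b$. Only the first interval contributes to (8).

The function $v^z_t=\int_0^\infty e^{-zs}D_{t+s}\,ds$ is the periodic solution of $\dot v^z=zv^z-D$. Solving on the two intervals gives
$$
\int_0^av^z_t\,dt=A\Big[\frac az-\frac{F(z)}{z^2}\Big],\qquad F(z)=\frac{(1-e^{-za})(1-e^{-zb})}{1-e^{-z(a+b)}} .
$$
Since $u=-\partial_zv^z$ at $z=1$,
$$
C=\frac{a-2F(1)+F'(1)}{a+b}\;\frac{(\beta A)^2}{4\cosh^2(\beta A/2)} .
$$
This protocol multiplies the equilibrium Schottky curve by a temperature-independent factor.

## IV. Multilevel systems

### A. Setup

Let the energies be smooth in time. On each edge put $D_t(x,y)=E_t(y)-E_t(x)$, and assume that this gap has finitely many zeros per period. The rates are
$$
k_t(x,y)=\nu_{xy}\,\phi\big(\beta D_t(x,y)\big),\qquad\nu_{xy}=\nu_{yx}>0 .
$$
The function $\phi$ is positive, continuous, and $C^1$ away from zero, with
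$$
\phi(s)=e^{-s}\phi(-s),\qquad\phi(-\infty)=1,\qquad|\phi'(s)|\le Ke^{-c|s|}.
$$

Put $\psi(s)=-s\phi'(s)$. An important quantity is the signed area between $\phi$ and its zero-temperature step,
$$
\alpha=\int_{-\infty}^\infty\big[\phi(s)-\mathbf 1_{s<0}\big]\,ds=\int_{-\infty}^\infty\psi(s)\,ds. \tag{13}
$$
Heat-bath rates, $\phi=(1+e^s)^{-1}$, have $\alpha=0$. Metropolis rates, $\phi=\min(1,e^{-s})$, have $\alpha=1$.

Draw an arrow $x\to y$ when $D_t(x,y)<0$ at some time. We assume that there are **no traps**: some state $g$ can be reached from every state along arrows.

A superscript $0$ refers to the dynamics with rates $\nu_{xy}\mathbf 1[D_t(x,y)<0]$. With
$$
G_t(x,y)=\nu_{xy}\,\rho_t(x)\,[U_t(y)-U_t(x)],
$$
formula (3) becomes a sum over ordered pairs of neighbors,
$$
C=\sum_{(x,y)}\overline{G_t(x,y)\,\beta\,\psi\big(\beta D_t(x,y)\big)}. \tag{14}
$$

### B. Low-temperature laws

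Below, $\sum_*$ runs over the ordered pairs $(x,y)$ and over the zeros $t_*$ of $D_t(x,y)$ in one period. The summand is evaluated at $t_*$.

**Result 3.** *Assume that there are no traps.*

*(a) Open gap. If $D_t(g,y)>0$ for all times and all neighbors $y$ of $g$, then $U^0_t(y)>0$ for these neighbors and*
$$
C\simeq\beta^2\sum_{y\sim g}\nu_{gy}\,\overline{U^0_t(y)\,D_t(g,y)\,e^{-\beta D_t(g,y)}}. \tag{15}
$$
*So $C$ is positive at low temperature and decays at the exact rate $\min_{t,\,y\sim g}D_t(g,y)$. The other levels may cross each other.*

*(b) Crossings. If all zeros of all gaps are simple, then*
$$
\lim_{T\downarrow0}C=\frac\alpha\tau\sum\nolimits_*\frac{G^0}{|\dot D|}. \tag{16}
$$
*The Nernst postulate holds for all such systems if and only if $\alpha=0$, and then $C=O(T)$. For heat-bath rates,*
$$
C=\frac{\pi^2T}{3\tau}\sum\nolimits_*\frac1{\dot D}\,\frac{d}{dt}\Big(\frac{G^0}{|\dot D|}\Big)+o(T), \tag{17}
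$$
*where $d/dt$ is the mean of the left and right derivatives.*

*(c) Touching. If all zeros are simple or double, then*
$$
\lim_{T\downarrow0}\sqrt T\,C=\frac1\tau\sum\nolimits_{*\ \mathrm{double}}G^0\sqrt{\frac2{|\ddot D|}}\int_{-\infty}^\infty\psi\big(z^2\,\mathrm{sgn}\,\ddot D\big)\,dz. \tag{18}
$$
*The limit is strictly positive when all $D_t(g,y)\ge0$ and one of them touches zero.*

*Proof.* We first establish bounds that are uniform in $T$. For small $T\ge0$, each arrow has rate at least $\nu_{xy}/2$ during a fixed part of the period, and all rates are bounded. Following one arrow per period and then waiting in $g$ shows that $P_{t,t+|S|\tau}(x,g)\ge c$ for all $x$ and $t$. This Doeblin bound gives exponential mixing uniformly in $T$.

Hence $\rho,V,U$ are uniformly bounded and, by their differential equations, uniformly Lipschitz in $t$. The rates converge boundedly and almost everywhere as $T\downarrow0$, so the transition matrices converge. By dominated convergence in (2) and the Lipschitz bound, $\rho,V,U,G$ converge uniformly to $\rho^0,V^0,U^0,G^0$.

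*(a)* At zero temperature $g$ is absorbing, so $\rho^0=\delta_g$ and $U^0(g)=0$. All jumps then release heat, and from any $y\ne g$ at least one jump occurs. Thus $V^0_t(y)>0$, and so $U^0_t(y)>0$.

Put $\epsilon_\beta=\sum_{y\sim g}\overline{e^{-\beta D_t(g,y)}}$. From
$$
\rho_t-\delta_g=\int_{-\infty}^t\delta_gL_sP_{s,t}\,ds
$$
and uniform mixing we get $1-\rho_t(g)\le K\epsilon_\beta$. Since $\psi$ is bounded, the terms of (14) with $x\ne g$ are $O(\beta\epsilon_\beta)$.

Detailed balance gives $\psi(s)/(se^{-s})\to1$ as $s\to+\infty$. The terms with $x=g$ therefore give (15). That expression is at least $c\beta^2\epsilon_\beta$, so it dominates.

*(b)* Outside fixed neighborhoods of the zeros, the integrand in (14) is exponentially small. Near a simple zero, use $D$ as the variable and set $H(D)=G/|\dot D|$. Up to exponentially small terms, that zero contributes
$$
\frac1\tau\int_{|s|\le c\beta}H(Ts)\,\psi(s)\,ds=\frac\alpha\tau H(0)+O(T), \tag{19}
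$$
because $H$ is Lipschitz uniformly in $T$. This proves (16), and $C=O(T)$ when $\alpha=0$.

For the converse, take a 2LS with $\nu=1$ and $D_t=A\sin\omega t$. At zero temperature $\gamma=1$. At the crossing $t=0$,
$$
\rho^0(e)-\rho^0(g)=\tanh\frac\pi{2\omega},\qquad u^0=\frac{2A\omega}{(1+\omega^2)^2},
$$
the latter by (8). The two crossings contribute equally, and (16) gives
$$
\lim_{T\downarrow0}C=-\frac{2\alpha\,\omega\tanh(\pi/2\omega)}{\pi(1+\omega^2)^2},
$$
which is nonzero whenever $\alpha\ne0$.

For heat-bath rates $\psi$ is odd, and the integral in (19) equals
$$
T\int_0^{c\beta}ds\,\psi(s)\int_0^sdr\,\big[H'(Tr)+H'(-Tr)\big].
$$
By $\dot\rho=\rho L$ and $\dot U=-LU-V$, the derivative $H'$ is affine in the rates, with coefficients that converge uniformly.

Consider an edge whose gap vanishes at the same time $t_*$. At the two arguments $\pm Tr$, its rates tend to $\nu\phi(\pm br)$ for some $b\neq0$. Their sum is $\nu$, which is also the sum of the two one-sided zero-temperature rates. All other rates tend to their zero-temperature values.

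The bracket therefore converges boundedly to $(H^0)'(0+)+(H^0)'(0-)$. Since $\int_0^\infty s\psi(s)\,ds=\pi^2/6$, we obtain (17).

*(c)* Simple zeros contribute $O(1)$. At a double zero, substitute $t=t_*+z\sqrt{2T/|\ddot D|}$ and use dominated convergence to get (18).

In the stated special case $g$ is absorbing at zero temperature. As in (a), only $G^0(g,y)=\nu_{gy}U^0(y)>0$ survives. Moreover $\int\psi(z^2)\,dz=\frac12\int\phi(z^2)\,dz>0$. ∎

In all three cases the quasipotential stays bounded. The violations in (b) and (c) come from the temperature sensitivity of the rates during short windows around the zeros.

## V. Three levels with a kinetic barrier

Slow relaxation is the known obstacle to the Nernst postulate under stationary driving [4]. Result 2 shows that it is harmless for a gapped 2LS. One more level changes this.

Let $g$ have energy zero. Two excited states $1,2$ exchange the energies $A>0$ and $A+\delta$ every half period, so that $E_t(2)-E_t(1)=\delta\sigma_t$ with $\sigma_t=\pm1$. They are connected to each other by heat-bath rates with $\nu=1$. They are connected to $g$ over a barrier $\Delta>0$, parametrized as in [6]:
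$$
k_t(i,g)=\kappa=e^{-\beta\Delta},\qquad k_t(g,i)=\kappa\,e^{-\beta E_t(i)} .
$$

**Result 4.** *For every $\delta>0$,*
$$
C\simeq\frac{2A\delta}{\tau}\tanh\Big(\frac\tau4\Big)\,\beta^2e^{\beta(\Delta-A)}. \tag{20}
$$
*The Nernst postulate thus holds if and only if $\Delta<A$, however weak the driving.*

*Proof.* Put $n=\rho(1)+\rho(2)$, $z=\rho(2)-\rho(1)$, $Z=e^{-\beta A}(1+e^{-\beta\delta})$ and $\vartheta=\tanh(\beta\delta/2)$. Then
$$
\dot n=\kappa[Z-(1+Z)n],\qquad\dot z=-(1+\kappa)z-\sigma\vartheta\,[n+\kappa Z(1-n)] .
$$
Let $s_t$ be the periodic solution of $\dot s=\sigma-(1+\kappa)s$. The steady state is $n=Z/(1+Z)$ and $z=-\vartheta(1+\kappa)ns$. Hence $\chi_n\simeq A\beta^2e^{-\beta A}$ and $\chi_z=O(\chi_n)$.

Equation (4) gives
$$
\eta_n=-\frac{\chi_n}{\kappa(1+Z)},\qquad\dot\eta_z=-\vartheta(1-\kappa Z)\,\eta_n\,\dot s+O(\chi_n).
$$
The mean energy is $(A+\delta/2)n+\delta\sigma z/2$, so (5) yields
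$$
C=\frac\delta2\,\overline{\sigma\dot\eta_z}+O(\chi_n).
$$
Finally,
$$
\overline{\sigma\dot s}=\frac{4\tanh[(1+\kappa)\tau/4]}{(1+\kappa)\tau},
$$
and $\kappa\to0$, $Z\to0$, $\vartheta\to1$. ∎

The ground state here has a constant gap and exactly its equilibrium occupation. The divergence comes from the rare population behind the barrier, which keeps dissipating during its long lifetime.

## VI. Driven Curie–Weiss magnet

### A. Setup

The macroscopic heat-bath dynamics [11,7,8] and its dissipated power are
$$
\dot m=-m+\tanh\beta(m+B_t),\qquad\mathcal P=(m+B_t)\,\dot m, \tag{21}
$$
where the field $B_t$ is sinusoidal with amplitude $A$ and frequency $\omega$. Let $\theta=\pi/\omega$ be the half period.

The map $\Phi_T:m_{t_0}\mapsto-m_{t_0+\theta}$ sends $[-1,1]$ into itself and has negative derivative. It therefore has a unique fixed point, which is smooth in $T>0$. This defines the *paramagnetic solution*, with $m_{t+\theta}=-m_t$.

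Write $D=m+B$, $q=B+\dot B$ and $J=\beta\,\mathrm{sech}^2\beta D$. Then
$$
\dot D=\tanh\beta D-D+q. \tag{22}
$$
The paramagnetic solution is linearly stable when $\int_0^\theta J\,dt<\theta$, and unstable when the inequality is reversed.

In the stable case the expansion of Section II applies. Now $\chi=\partial_Tm$ and $\eta$ are the antiperiodic solutions of
$$
\dot\chi=(J-1)\chi-\beta DJ,\qquad\dot\eta=(J-1)\eta-\chi. \tag{23}
$$
It gives $C=-\overline{\eta\dot m+D(\dot\eta+\chi)}$. Integrating by parts,
$$
C=-\overline{D\chi}+\overline{\dot B\eta}, \tag{24}
$$
which is Eq. (V.10) of [8].

### B. Residual specific heat

Define
$$
\mu=\tanh\frac\theta2,\qquad A_c=\sqrt{\mu^2+\frac{(1-\mu^2)^2}{\mu^2\omega^2}},\qquad w=\omega\sqrt{A^2-\mu^2},
$$
$$
c_1=\mu\omega^2,\qquad c_2=\mu(1+\omega^2)\frac\theta{\sinh\theta}.
$$

**Result 5.** *At all sufficiently low temperatures, the paramagnetic solution is unstable if $A<A_c$ and stable if $A>A_c$. For every $\omega>0$ and $A>A_c$,*
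$$
\boxed{\ \lim_{T\downarrow0}C=-\frac{w^2+\mu w+(w-c_1)(w-c_2)}{\theta\,w^2(1+\omega^2)^2}\,\ln\frac{w+\mu+1}{w+\mu-1}\;<\;0\ } \tag{25}
$$

*Proof.* Put $p=w+\mu$. The condition $A>A_c$ is equivalent to $p>1/\mu$. We assume it in Steps 1–5, so that $p>1$.

*Step 1: the zero-temperature orbit.* Choose the time origin so that
$$
B_t=\mu\cos\omega t+\frac w\omega\sin\omega t .
$$
Then $q_0=p$. Set $m^0_t=1-(1+\mu)e^{-t}$ on $[0,\theta]$. Since $m^0_\theta=\mu=-m^0_0$, this extends to a continuous antiperiodic function.

The field $D^0=m^0+B$ vanishes at $0$ and $\theta$, and
$$
\frac d{dt}(e^tD^0)=e^t(1+q).
$$
The function $1+q$ is positive at $0$, negative at $\theta$, and has at most two zeros per period. So it changes sign exactly once in between, and $D^0>0$ on $(0,\theta)$. Thus $m^0$ solves (21) with $\tanh$ replaced by the sign function.

*Step 2: convergence.* Take $t_0=-\theta/2$, and consider solutions whose value at $t_0$ tends to $x_0=m^0_{t_0}$. We have $q_0>1$, $D_0^0=0$ and $|\dot D|\le2+A\omega$. By (22) there is then a fixed small window $|t|\le t_1$ in which $\dot D\ge c$, for every solution that enters it close to $D^0$.

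Before the window $D^0$ is bounded away from zero, so $D\to D^0$ uniformly there. Inside the window, $\dot D\ge c$ gives
$$
\int|\tanh\beta D-\mathrm{sgn}\,D|\,dt=O(T).
$$
Up to its zero, $D$ therefore follows (22) with $\tanh$ replaced by $-1$, with error $o(1)$. That zero consequently tends to $t=0$. Afterwards $D$ follows the equation with $+1$. Hence $m\to m^0$ uniformly on $[-\theta/2,\theta/2]$.

In particular $\Phi_T(x_0)\to x_0$. The fixed point of the decreasing map $\Phi_T$ lies between $x_0$ and $\Phi_T(x_0)$. So the convergence also holds for the paramagnetic solution.

*Step 3: passage through the crossing.* Outside the window, $J$ and $\beta DJ$ are exponentially small. Inside it, use $y=\tanh\beta D$ as the variable. Then $J\,dt=dy/\dot D$, where $\dot D\ge c$ and $\dot D\to p+y$ at fixed $y$.

By dominated convergence, the amplification $\exp\int J\,dt$ from the value $y$ to the end of the window tends to $(p+1)/(p+y)$. The total amplification tends to
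$$
\lambda=\frac{p+1}{p-1},
$$
the usual saltation factor for a discontinuous vector field [12]. With $\xi=e^{-\theta}=(1-\mu)/(1+\mu)$, the half-period multiplier tends to $r=\lambda\xi$. It is less than one precisely when $p>1/\mu$, which proves stability.

The source term in the equation for $\chi$ leaves a finite jump,
$$
-(p+1)\int_{-1}^1\frac{\operatorname{artanh}y}{(p+y)^2}\,dy=\frac{\ln\lambda}{p-1}. \tag{26}
$$
To evaluate the integral, note that
$$
\frac1{(p+y)^2}=\frac1{p^2-1}\Big[1+\frac d{dy}\,\frac{1-y^2}{p+y}\Big].
$$
The constant term drops out by oddness, and the other is integrated by parts.

Variation of constants in (23) now shows that $\chi$ and $\eta$ converge boundedly away from the crossings. Their limits are antiperiodic. They satisfy $\dot\chi=-\chi$ and $\dot\eta=-\eta-\chi$ on $(0,\theta)$, with
$$
\chi_{0+}=\lambda\chi_{0-}+\frac{\ln\lambda}{p-1},\qquad\eta_{0+}=\lambda\eta_{0-}.
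$$
Using $(p-1)(1+r)=(1+\xi)w$, the solution on $(0,\theta)$ is
$$
\chi_t=\chi_+e^{-t},\qquad\eta_t=\chi_+\Big(\frac{r\theta}{1+r}-t\Big)e^{-t},\qquad\chi_+=\frac{\ln\lambda}{(1+\xi)w}. \tag{27}
$$

*Step 4: the integral.* Insert (27) in (24) and average over $(0,\theta)$. The term containing $m^0$ vanishes, because $\int_0^\theta m^0_te^{-t}dt=0$.

For the rest, write $B_t=\mathrm{Re}(\hat Be^{i\omega t})$ with $\hat B=\mu-iw/\omega$, and put $z=1-i\omega$. Then
$$
\int_0^\theta e^{-zt}dt=\frac{1+\xi}z,\qquad\int_0^\theta te^{-zt}dt=\frac{1+\xi}{z^2}+\frac{\theta\xi}z .
$$
This gives
$$
\lim_{T\downarrow0}C=\frac{\chi_+}\theta\,\mathrm{Re}\Big[-(1+\xi)\frac{\hat B}{z^2}+\theta\,\frac{r-\xi}{1+r}\,\frac{i\omega\hat B}z\Big].
$$
Now substitute
$$
\mathrm{Re}\frac{\hat B}{z^2}=\frac{2w+\mu-c_1}{(1+\omega^2)^2},\qquad\mathrm{Re}\frac{i\omega\hat B}z=\frac{w-c_1}{1+\omega^2},\qquad\frac{r-\xi}{1+r}=\frac{(1+\xi)\mu}{w\sinh\theta}.
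$$
The result is the expression in (25).

*Step 5: the sign.* We show that $Q=w^2+\mu w+(w-c_1)(w-c_2)$ is positive. Only $w$ strictly between $c_1$ and $c_2$ needs attention.

- If $c_1<w<c_2$, then $c_2-c_1\le\mu$, so $(w-c_1)(c_2-w)\le\mu w$.
- If $c_2<w<c_1$ and $\omega\le1$, then $c_1\le\mu$, so $(w-c_2)(c_1-w)\le\mu w$.
- If $c_2<w<c_1$ and $\omega>1$, then $c_1/c_2<\sinh(\pi)/\pi<4$. So $(w-c_2)(c_1-w)<(w-c_2)(4c_2-w)<w^2$, since $2w^2-5c_2w+4c_2^2>0$.

In each case $Q>0$.

*Step 6: instability below $A_c$.* Let $A$ be arbitrary, and suppose that $\int_0^\theta J\,dt\le\theta$ along a sequence $T\downarrow0$. For $y=\tanh\beta D$ we then have $\int_0^\theta(1-y^2)\,dt\le\theta T$. Also $\dot y=J\dot D$, so the variation of $y$ is uniformly bounded. Along a subsequence, $D$ converges uniformly and $y$ converges almost everywhere to an antiperiodic step function with values $\pm1$.

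Near an upward jump $t_*$, the function $y$ passes upward through each value in $(-1,1)$ while $D=O(T)$. By (22), $q_{t_*}\ge1$ and the limiting $D$ vanishes at $t_*$. Likewise $q\le-1$ at downward jumps. Since $q$ is sinusoidal and the jumps alternate, there is exactly one of each kind per period.

The limiting magnetization is therefore $m^0_{t-t_*}$, and $B_{t_*}=\mu$. As $q_{t_*}\ge1>\mu$, it follows that $\dot B_{t_*}=w>0$ and $q_{t_*}=p\ge1$.

For any $\epsilon>0$ and small $T$, we have $\dot D\le p+y+\epsilon$ in a small window around $t_*$. There $J\ge\dot y/(p+y+\epsilon)$. Integrating gives
$$
\theta\ge\ln\frac{p+1+\epsilon}{p-1+\epsilon}.
$$
Letting $\epsilon\downarrow0$ yields $p\ge1/\mu$, that is, $A\ge A_c$. ∎

As $\omega\to\infty$ the threshold $A_c$ tends to $2/\pi$, the high-frequency value found in [8]. For every frequency $A_c<1$, because $\omega\sinh(\pi/2\omega)>1$. The residual specific heat is not small: (25) is about $-0.58$ for $A=\omega=1$. For large $A$ it behaves as $-4/[\pi A(1+\omega^2)^2]$.

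The orbit does become independent of temperature, as observed in [8]. Its correction is of order $T$, however, so $\partial_Tm$ survives. The reason is visible in (26). The magnetization feeds back on the effective field, which leaves the crossing faster than it enters. This skews the odd integrand whose cancellation gives $\alpha=0$ for a single spin.

The effect is collective. With $N$ spins, the gap for flipping spin $i$ is $2\sigma_i\big(N^{-1}\sum_{j\ne i}\sigma_j+B_t\big)$. For $A\ge1$ all these gaps have simple zeros and there are no traps. By Result 3(b), every finite system then has $C=O(T)$, whereas the macroscopic dynamics has the negative limit (25).

## VII. Conclusions and outlook

The vanishing of the heat capacity observed in [6] holds for every gapped 2LS with Arrhenius barriers, and for every finite trap-free system with an open gap. In the trap-free case the decay rate is the smallest gap reached during the cycle. When levels cross transversally, the single number $\alpha$ decides whether the Nernst postulate holds for all protocols. Touching levels, a dissipating trap, and mean-field feedback each provide a way to violate it.

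Throughout, the quasistatic limit is taken before $T\downarrow0$, and the dynamics is incoherent. The windows around crossings have a duration of order $T$, so in a material the Markov description will fail below some temperature. We have not classified general networks with traps, nor the magnet exactly at $A=A_c$.

A natural next question is whether the residual specific heat survives for short-range interactions. On the experimental side, tuning the amplitude of a driven double well through the point where its levels touch would display the three laws (10)–(12) in one sample.

## References

[1] E. Boksenbojm, C. Maes, K. Netočný and J. Pešek, Heat capacity in nonequilibrium steady states, *Europhys. Lett.* **96**, 40001 (2011).

[2] C. Maes and K. Netočný, Nonequilibrium calorimetry, *J. Stat. Mech.* 114004 (2019).

[3] J. del Cerro and S. Ramos, Specific heat of LATGS ferroelectric crystal under dissipative conditions, *Ferroelectrics Lett.* **16**, 119 (1993).

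[4] F. Khodabandehlou, C. Maes and K. Netočný, A Nernst heat theorem for nonequilibrium jump processes, *J. Chem. Phys.* **158** (2023); arXiv:2207.10313.

[5] F. Khodabandehlou, C. Maes, I. Maes and K. Netočný, The vanishing of excess heat for nonequilibrium processes reaching zero ambient temperature, arXiv:2210.09858.

[6] E. Rufeil Fiori and C. Maes, Heat capacity of periodically driven two-level systems, *Phys. Rev. E* **110**, 024121 (2024); arXiv:2404.19426.

[7] E. Rufeil Fiori, C. Maes and R. Vidts, Specific heat of the driven Curie–Weiss model, arXiv:2409.10198.

[8] R. Xu, F. Khodabandehlou and C. Maes, Critical behavior of the driven Curie–Weiss model, arXiv:2607.05130. The zero-temperature prediction is in Section II B.

[9] F. Khodabandehlou, C. Maes and É. Roldán, Bringing calorimetry (back) to life, arXiv:2602.15127.

[10] N. W. Ashcroft and N. D. Mermin, *Solid State Physics* (Holt, Rinehart and Winston, 1976).

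[11] T. Tomé and M. J. de Oliveira, Dynamic phase transition in the kinetic Ising model under a time-dependent oscillating field, *Phys. Rev. A* **41**, 4251 (1990).

[12] M. di Bernardo, C. J. Budd, A. R. Champneys and P. Kowalczyk, *Piecewise-smooth Dynamical Systems* (Springer, 2008).
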